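# The nonparametric likelihood ratio and maximum likelihood estimator under stochastic ordering

Claude

*Autonomous unpublished manuscript*

**Abstract.** We develop the large-sample theory of nonparametric maximum likelihood for $k$ continuous distributions under an arbitrary system of stochastic order restrictions. The likelihood ratio statistic obeys a Wilks theorem: its null law is asymptotically chi-bar square, with degrees of freedom of order $\log n$. It gives a test of the ordering that is exact at every sample size and Bahadur efficient against every continuous alternative. The restricted maximum likelihood estimator satisfies a finite-sample uniform error bound. It converges at rate $\sqrt n$ to the solution of an obstacle problem driven by Gaussian processes. The results on estimation also hold under right censoring.

## 1. Introduction

Dose groups, stages of a disease and levels of stress are often expected to produce ordered outcomes. The weakest common way to express this is stochastic ordering, $F_a\le F_b$ pointwise. The statistician then wants to estimate the distributions under the restriction, and to test it. Maximum likelihood is the natural method for both purposes, but it involves infinitely many inequality constraints.

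For two samples the problem has an explicit solution in terms of a concave majorant. Brunk et al. [2] found the estimator, and Præstgaard and Huang [15] found its limit law. The likelihood ratio test for continuous data was studied by Dykstra, Madsen and Fairbanks [5] and Franck [9]. Groeneboom and Pyke [11] proved asymptotic normality for related quadratic functionals of the concave majorant.

For three or more samples no such formula is available. Feltz and Dykstra [8] and Dykstra and Feltz [4] gave algorithms and a dual formulation. Limit theory for the likelihood ratio was obtained for multinomial data with a fixed number of cells [16, 18]. As far as I know, neither the limit law of the estimator nor that of the likelihood ratio has been found for $k\ge3$ continuous distributions.

Later work avoids the difficulty by imposing the order at one point at a time. El Barmi and Mukerjee [7] do this for estimation. El Barmi and McKeague [6] integrate the resulting local empirical likelihood ratios to obtain a test, and Chang and McKeague [3] treat two censored samples with a maximally selected local ratio.

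This paper treats the full likelihood, with all constraints imposed at once, for every $k$ and every partial order. Two structural facts replace the missing formula.

* The likelihood ratio is dual to a monotone regression of the sample labels on the observations. We analyze this regression one dyadic scale at a time.
* The log-likelihood is supermodular, so the estimator obeys a maximum principle.

Section 2 states the results, Section 3 works out special cases, and Section 4 discusses what remains open. The proofs are in Section 5.

## 2. Likelihood approach

We observe independent samples $X_{j1},\dots,X_{jn_j}$ from $F_j$, $j=1,\dots,k$. The proportions $w_j=n_j/n>0$ stay fixed as $n=\sum n_j\to\infty$. Let $E$ be a nonempty set of pairs $(a,b)$ with no directed cycle, and let
$$
\mathcal O=\{F=(F_1,\dots,F_k):\ F_a\le F_b\text{ for all }(a,b)\in E\}.
$$
The simple, tree and umbrella orders are examples. Fix integers $r_j\in\{0,\dots,k-1\}$ with $r_b\ge r_a+1$ for $(a,b)\in E$. Constants $c,C>0$ depend only on $E$ and $w$, and may change from line to line.

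### 2.1. The likelihood ratio

The nonparametric likelihood is $L(F)=\prod_{j,i}F_j\{X_{ji}\}$. Without restrictions it is maximized by the vector $F_n$ of empirical distribution functions. Put
$$
\Lambda_n=2\log\frac{L(F_n)}{\max_{F\in\mathcal O}L(F)} .
$$
We may restrict attention to distributions on the pooled sample. Indeed, moving each point to the next observation at or above it, or to the largest observation if there is none, preserves the order and does not decrease $L$.

Large values of $\Lambda_n$ reject $\mathcal O$. In the absence of ties, twice the log likelihood ratio for equality against $\mathcal O$ is $-2\sum_jn_j\log w_j-\Lambda_n$. One statistic therefore governs both classical testing problems.

Let $K$ be the convex cone generated by the vectors $e_b-e_a$, $(a,b)\in E$. Call a vector-valued function $q$ *increasing* if $q(t)-q(s)\in K$ whenever $s<t$. Lemma 1 below shows that
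$$
\Lambda_n=2\max_q\sum_{j,i}\log\frac{q_j(X_{ji})}{w_j},\tag{1}
$$
where $q$ ranges over increasing functions with values in the probability simplex.

To describe the Gaussian counterpart, give $\mathbb R^k$ the inner product $(u,v)=\sum_j u_jv_j/w_j$, with norm $|\cdot|$. Let $H=\{v:\sum_j v_j=0\}$ and
$$
\mathcal C_n=\Big\{(\theta_1,\dots,\theta_n)\in H^n:\ \theta_{i+1}-\theta_i\in K,\ \sum_i\theta_i=0\Big\}.
$$
Let $\bar\chi^2_n$ be the squared length of the projection onto $\mathcal C_n$ of a standard normal vector in $H^n$. It has a chi-bar square distribution. Write $\delta_n$ for its mean and $\sigma_n^2$ for its variance.

**Theorem 1.** *Let $F_1,\dots,F_k$ be continuous.*

*(i) The law of $\Lambda_n$ is the same whenever $F_1=\dots=F_k$. Under any other $F\in\mathcal O$, $\Lambda_n$ is stochastically no larger.*

*(ii) If $F_1=\dots=F_k$, the two statistics can be constructed on one probability space so that*
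$$
\Lambda_n=\bar\chi_n^2+O_P(\log\log n).
$$
*Moreover, $\sum_{i=2}^n 1/i\le\delta_n\le C\log n$ and $2\delta_n\le\sigma_n^2\le4\delta_n$, and*
$$
\sup_x\big|P(\Lambda_n\le x)-P(\bar\chi_n^2\le x)\big|\to0,\qquad 
\frac{\Lambda_n-\delta_n}{\sigma_n}\xrightarrow{d}N(0,1).
$$

Let $p_n$ be the upper-tail $p$-value of $\Lambda_n$ under equality. It can be simulated from uniform samples, and by (i) it is valid over the whole composite hypothesis. If there are atoms, break ties at random. This amounts to spreading each atom over an inserted interval, which preserves the order.

For the next result, transform the observations into $[0,1]$ and let $\mathcal O$ comprise all ordered vectors of distributions on $[0,1]$. Define
$$
I(F)=\inf_{F'\in\mathcal O}\sum_jw_j\,\mathrm{KL}(F_j\|F_j').
$$

**Theorem 2.** *If $F\notin\mathcal O$ is continuous, then $-n^{-1}\log p_n\to I(F)>0$ almost surely. Any other $p$-value $p_n'$ that is valid over $\mathcal O$ satisfies $\limsup(-n^{-1}\log p_n')\le I(F)$ almost surely.*

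### 2.2. The estimator

We treat two sampling schemes together.

*Complete data.* Put $x_j=F_j$ and $\kappa_j=F_j$ on $\mathcal T=[-\infty,\infty]$. Let $x_j^0$ be the empirical distribution function, and let $B_1,\dots,B_k$ be independent Brownian bridges. Let $\mathcal H_j$ be the space of absolutely continuous functions $\varphi$ on $[0,1]$ with $\varphi'\in L^2$ and $\varphi(0)=\varphi(1)=0$.

*Right-censored data.* Each sample has its own independent censoring law, and follow-up ends at $\tau$. Let $R_j(t)$ be the probability of being at risk at $t$, and assume $R_j(\tau)>0$. On $\mathcal T=[0,\tau]$ put
$$
x_j=-\log(1-F_j),\qquad \kappa_j(t)=\int_0^t\frac{dx_j}{R_j}.
$$
Let $x_j^0$ be minus the logarithm of the Kaplan–Meier estimator, and let the $B_j$ be independent Brownian motions. Define $\mathcal H_j$ as before, but on $[0,\kappa_j(\tau)]$ and with only the condition $\varphi(0)=0$.

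In either scheme, $\hat x$ denotes any restricted maximum likelihood estimator on this scale that jumps only at uncensored points of the pooled sample. The norm $\|\cdot\|$ is the supremum over $j$ and $t\in\mathcal T$.

**Theorem 3.** *If $F\in\mathcal O$, then for every sample size*
$$
\|\hat x-x\|\le(2k-1)\,\|x^0-x\| .
$$
*Under censoring, this holds whenever each sample has an individual still under observation at $\tau$.*

For continuous $F$ it is classical that $\sqrt n(x^0-x)$ converges weakly to $\mathbb G$, where $\mathbb G_j=w_j^{-1/2}B_j\circ\kappa_j$; see [1] for censored data. For $\gamma>0$, consider the following problem over $\varphi_j\in\mathcal H_j$, with $h_j=\varphi_j\circ\kappa_j$:
$$
\text{minimize}\quad J(\varphi)=\sum_jw_j\int(\varphi_j')^2
$$
subject to
$$
\mathbb G_a+h_a+\gamma r_a\le\mathbb G_b+h_b+\gamma r_b
\quad\text{on }\{F_a=F_b\},\qquad(a,b)\in E.\tag{2}
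$$

**Theorem 4.** *Let $F\in\mathcal O$ be continuous. Almost surely, problem (2) has a unique solution $h^\gamma$, and there is a continuous $h$ with $\|h^\gamma-h\|\le(k-1)\gamma$ for all $\gamma>0$. In the supremum norm,*
$$
\sqrt n(\hat x-x)\xrightarrow{d}\mathbb G+h .
$$

**Remark.** No condition is placed on densities or on the contact sets $\{F_a=F_b\}$. The relaxation by $\gamma$ is needed because the limit $h$ may have infinite energy $J$. The divergence of this energy is what produces the $\log n$ degrees of freedom in Theorem 1.

## 3. Examples

The examples concern complete data.

**Two samples.** For $k=2$, $\mathcal C_n$ is the centered monotone cone. The degrees of freedom of $\bar\chi^2_n$ are then distributed as one less than the number of cycles of a random permutation of $n$ objects. Theorem 1 gives
$$
\frac{\Lambda_n-\log n}{\sqrt{3\log n}}\xrightarrow{d}N(0,1),
$$
with the same norming as in [11]. If $F_1=F_2$ is uniform, then $h_1=-w_2m$ and $h_2=w_1m$, where $m$ is the least concave majorant of $\mathbb G_1-\mathbb G_2$. This is the type of limit found in [15].

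**Strict ordering.** Suppose $F_a=F_b$ only where the common value is $0$ or $1$, for every $(a,b)\in E$. Then $h=0$, and the estimator is asymptotically equivalent to the empirical distribution functions.

**One point of contact.** Suppose that the only other contact is at a point $t_0$, where all the $F_j$ equal $p\in(0,1)$. Each optimal $\varphi_j$ is then linear on $[0,p]$ and on $[p,1]$, and
$$
J=\frac{\sum_jw_jh_j(t_0)^2}{p(1-p)}.
$$
Hence $(\mathbb G+h)(t_0)$ is the weighted isotonic regression of $\mathbb G(t_0)$. This is the projection that underlies the local methods of [6, 7]. When there are several contact points, (2) couples them, whereas the local methods treat each separately.

## 4. Discussion

The classical conclusions of likelihood theory survive under stochastic ordering. There is a chi-bar square approximation, the test is Bahadur efficient, and the estimator converges to a projection of the unrestricted Gaussian limit. What changes is that the degrees of freedom grow with $n$.

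Theorem 2 concerns testing the ordering itself. It does not compare $\Lambda_n$ with the statistic of [6], which tests equality against ordering.

Two questions are left open. For $k\ge3$ we have determined the order of $\delta_n$, but not its leading constant. Under censoring we have treated the estimator, but have not proved an analogue of Theorem 1.

## 5. Proofs

For $v=\sum c_{ab}(e_b-e_a)\in K$ we have $|v|\le C\sum c_{ab}\le C\sum_jr_jv_j$. Consequently, every increasing $\theta$ satisfies
$$
\operatorname{Var}_{[s,t]}\theta\le C\,|\theta(t)-\theta(s)|,\tag{3}
$$
where $\operatorname{Var}$ denotes total variation.

The first lemma is Lagrange duality, which was used for this problem in [4]. Taking $\pi=F_n$ gives (1).

**Lemma 1.** *For distributions $\pi_1,\dots,\pi_k$ on points $z_1<\dots<z_m$,*
$$
\min_{F\in\mathcal O}\sum_jw_j\mathrm{KL}(\pi_j\|F_j)
=\max_q\sum_jw_j\int\log(q_j/w_j)\,d\pi_j ,
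$$
*where $q$ is increasing and takes values in the simplex.*

*Proof.* We may take $F_j$ to have masses $p_{ji}$ at the points $z_i$. Summation by parts gives $\sum_{j,i}q_j(z_i)p_{ji}\le1$ for $F\in\mathcal O$. Together with $\log u\le u-1$, this shows that the right side is at most the left side.

The left side is a convex program with linear constraints. At its solution there are multipliers $g_0\in\mathbb R^k$ and $v_l\in K$ such that $q(z_i)=g_0+\sum_{l<i}v_l$ has the following properties:

* $q_j(z_i)\ge0$;
* $q_j(z_i)p_{ji}=w_j\pi_{ji}$;
* $\sum_{j,i}q_j(z_i)p_{ji}=\sum_jg_{0j}$, by complementary slackness.

Thus $\sum_jg_{0j}=1$. So $q$ takes values in the simplex and attains equality. ∎

### Proof of Theorem 1

For (i), note that $\Lambda_n$ depends only on the ranks. Write $X_{ji}=F_j^{-1}(U_{ji})$ with uniform $U_{ji}$. Take a restricted maximizer for the uniform data, and push its $j$th component forward by $F_j^{-1}$. These maps are increasing, and $F_a^{-1}\ge F_b^{-1}$ for $(a,b)\in E$. The image therefore lies in $\mathcal O$ and has the same likelihood. Hence $\Lambda_n(X)\le\Lambda_n(U)$.

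For (ii), take the observations to be uniform on $[0,1]$.

*Step 1: two variational problems.* Let $N_j(t)$ count the observations of sample $j$ in $[0,t]$, and put $M_j(t)=N_j(t)-n_jt$. By the Komlós–Major–Tusnády theorem [13], there are independent bridges with $\sup|M_j-\sqrt{n_j}B_j|=O_P(\log n)$. Let $V_j$ interpolate $\sqrt{n_j}B_j$ linearly between the points $i/n$. Then also $\sup|M-V|=O_P(\log n)$.

For increasing $\theta:[0,1]\to H$, define
$$
\mathcal L(\theta)=2\sum_j\int\log(1+\theta_j/w_j)\,dN_j,\qquad
\mathcal G(\theta)=2\int(\theta,dV)-n\int|\theta|^2dt .
$$
By (1), $\Lambda_n$ is the maximum of $\mathcal L$ subject to $w+\theta$ lying in the simplex.

Averaging $\theta$ over the grid cells preserves monotonicity and does not decrease $\mathcal G$. The increments of $V$ over these cells are standard normal vectors for $(\cdot,\cdot)$, centered at their average. Hence $\max\mathcal G=\bar\chi_n^2$, and the maximum is attained by a step function on the grid.

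Let $\Phi$ denote either functional, and let $\theta$ be its maximizer. A subscript on $\Phi$ restricts the range of integration.

*Step 2: dyadic bounds.* Put $t_l=2^l/n$ for $0\le l<\rho=\lfloor\log_2n\rfloor-1$, and $t_\rho=1/2$. Divide $[0,1]$ into the shells $I_0=[0,t_0]$, $I_l=[t_{l-1},t_l]$ and their mirror images. Adjacent shells have comparable lengths. For a shell $I$, set
$$
\varepsilon_I=n\int_I|\theta|^2,\qquad 
a_I=\sup_I|\theta|+\operatorname{Var}_I\theta,\qquad
W_I=1+\frac{\operatorname{osc}_IM+\operatorname{osc}_IV}{(n|I|)^{1/2}},
$$
where $\operatorname{osc}$ denotes oscillation. Standard maximal inequalities give $EW_I^2\le C$.

Suppose $I$ has two neighbors $I^-$ and $I^+$. In each neighbor choose a point where $|\theta|^2$ is at most its average there. Then (3) gives
$$
n|I|\,a_I^2\le C(\varepsilon_{I^-}+\varepsilon_{I^+}).\tag{4}
$$
On the two extreme shells, $n|I|a_I^2\le C(1+\varepsilon_I)$. This is because $\theta$ is bounded if $\Phi=\mathcal L$, and is constant on these shells if $\Phi=\mathcal G$.

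For $-1<u\le1/\min_j w_j$ we have $\log(1+u)\le u-cu^2$. Apply this to $\mathcal L$, write $dN_j=nw_j\,dt+dM_j$, use $\sum_j\theta_j=0$, and integrate the $dM_j$ terms by parts. For $\mathcal G$, integrate by parts directly. In both cases,
$$
\Phi_I(\theta)\le-c\,\varepsilon_I+C(n|I|)^{1/2}a_IW_I.\tag{5}
$$
Sum over all shells, using (4) and the arithmetic–geometric mean inequality. With $\mathcal E=n\int|\theta|^2$, this gives
$$
0=\Phi(0)\le\Phi(\theta)\le-c\,\mathcal E+C\sum_IW_I^2 .
$$
It follows that $\delta_n\le C\log n$ and $\mathcal E=O_P(\log n)$. From now on we work on the event $\mathcal E\le(\log n)^{3/2}$, whose probability tends to one.

*Step 3: removing the ends.* This step is a discrete form of the hole-filling argument of Widman [19]. Write $\varepsilon_l=\varepsilon_{I_l}$, and put
$$
S_l=\sum_{i\le l}\varepsilon_i,\qquad \Omega_l=\sum_{i\le l}W_{I_i}^2,\qquad l_0=\lceil6\log_2\log n\rceil .
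$$
For $l_0\le l\le\rho-2$, summing (5) gives
$$
\Phi_{[0,t_l]}(\theta)\le-cS_l+C\varepsilon_{l+1}+C\Omega_l .
$$

Let $v=\theta(t_l)$. By (4), $2^l|v|^2\le C(\varepsilon_{l-1}+\varepsilon_{l+1})$, so $v=o(1)$. Also $|M(t_l)|+|V(t_l)|\le C2^{l/2}\Omega_l^{1/2}$. Since $\log(1+u)\ge u-u^2$ for $|u|\le1/2$, the constant function $v$ satisfies
$$
\Phi_{[0,t_l]}(v)\ge-C(\varepsilon_{l-1}+\varepsilon_{l+1})-C\Omega_l .
$$
Replacing $\theta$ by $v$ on $[0,t_l]$ thus lowers $\Phi$ by at most
$$
C_1(\varepsilon_{l-1}+\varepsilon_{l+1})-c_1S_l+C\Omega_l,\tag{6}
$$
for fixed constants $c_1,C_1>0$.

Let $l_1=l_0+\lceil C_2\log\log n\rceil$, with $C_2$ large. We claim that some $l\in[l_0,l_1]$ satisfies
$$
C_1(\varepsilon_{l-1}+\varepsilon_{l+1})\le c_1S_l+1.
$$
Otherwise, throughout this range,
$$
1+c_1S_{l+1}\ge(1+c_1/C_1)(1+c_1S_{l-2}).
$$
Iteration would give $1+c_1\mathcal E\ge(\log n)^2$, a contradiction. For such an $l$, the loss (6) is at most $1+C\Omega_{l_1}=O_P(\log\log n)$.

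Treat the right end in the same way. We obtain an increasing function $\theta^*$ with
$$
\Phi(\theta^*)\ge\max\Phi-O_P(\log\log n).\tag{7}
$$
By (3) and (4), it satisfies
$$
\mathcal E^*:=n\int|\theta^*|^2\le C(\log n)^{3/2},\qquad
b:=\sup|\theta^*|+\operatorname{Var}\theta^*\le C(\log n)^{-9/4}.
$$
In particular, $\theta^*$ is feasible for both problems when $n$ is large.

*Step 4: comparison.* A Taylor expansion gives
$$
\mathcal L(\theta^*)=2\int(\theta^*,dM)-\{1+O(b)\}Q,\qquad
Q=\mathcal E^*+\sum_j\int(\theta_j^*/w_j)^2\,dM_j .
$$
Since $M$ and $V$ vanish at $0$ and $1$, integration by parts yields
$$
\Big|\int(\theta^*,d(M-V))\Big|\le Cb\sup|M-V|=o_P(1).
$$
Let $a_I^*\le b$ be the quantity $a_I$ computed for $\theta^*$. By (4) and the Cauchy–Schwarz inequality,
$$
|Q-\mathcal E^*|\le Cb\sum_I(n|I|)^{1/2}a^*_IW_I
\le Cb\,(1+\mathcal E^*)^{1/2}\Big(\sum_IW_I^2\Big)^{1/2}=o_P(1).
$$
Finally, $b\,\mathcal E^*\to0$. Hence $\mathcal L(\theta^*)-\mathcal G(\theta^*)=o_P(1)$. Using (7) once with $\Phi=\mathcal L$ and once with $\Phi=\mathcal G$ proves that $\Lambda_n-\bar\chi_n^2=O_P(\log\log n)$.

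*Step 5: normality.* For $(a,b)\in E$, the cone $\mathcal C_n$ contains the sequences $u_i(e_b-e_a)$ with $u$ nondecreasing and centered. The mean squared projection onto this subcone is $\sum_{i=2}^n1/i$, as in Section 3. This gives the lower bound on $\delta_n$.

The representation of $\bar\chi_n^2$ as a mixture of chi-squares gives $\sigma_n^2\ge2\delta_n$. The Gaussian Poincaré inequality gives $\sigma_n^2\le4\delta_n$.

Goldstein, Nourdin and Peccati [10] prove that the squared length of the projection of a standard normal vector onto a closed convex cone is asymptotically normal, after standardization, whenever its mean tends to infinity. This applies to $\bar\chi_n^2$. Since $\log\log n=o(\sigma_n)$, both remaining assertions follow. ∎

### Proof of Theorem 2

We first bound the null tail. Fix a small $\eta>0$. In (1), replacing $q$ by $(1-\eta)q+\eta w$ lowers each summand by at most $C\eta$. By (3), the resulting function is uniformly within $\eta^2$ of a step function with at most $C/\eta^2$ steps, whose values lie in a fixed finite subset of the simplex. This second replacement also costs at most $C\eta$ per summand. As functions of the rank, there are only $n^{O_\eta(1)}$ such step functions.

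Under equality, the labels $\ell_1,\dots,\ell_n$ of the ordered pooled sample form a uniformly random arrangement. Each arrangement has probability at most $(n+1)^k\prod_jw_j^{n_j}$. So for any fixed probability vectors $q(1),\dots,q(n)$,
$$
E\prod_i\frac{q_{\ell_i}(i)}{w_{\ell_i}}\le(n+1)^k .
$$
Markov's inequality and a union bound now give, for each fixed $u>0$,
$$
P_0(\Lambda_n\ge2nu)\le e^{-nu+o(n)}.\tag{8}
$$

Next let $\pi^{(m)}$ be $F$ rounded up to the grid $2^{-m}\mathbb Z$, and let $I_m$ be the value of Lemma 1 for $\pi^{(m)}$. Insert the corresponding optimal step function $q$ into (1). The strong law gives $\liminf\Lambda_n/(2n)\ge I_m$ almost surely.

Along a subsequence, the minimizers in Lemma 1 converge weakly to an element of the closed set $\mathcal O$. Joint lower semicontinuity of $\mathrm{KL}$ therefore gives $\liminf_mI_m\ge I(F)$. It also shows that the infimum defining $I(F)$ is attained, so $I(F)>0$. With (8), we obtain $\liminf(-n^{-1}\log p_n)\ge I(F)$.

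The converse is the usual Bahadur bound. Take $F'\in\mathcal O$ with $D=\sum_jw_j\mathrm{KL}(F_j\|F_j')<\infty$. Let $Z_n$ be the likelihood ratio of $F$ to $F'$. For any valid $p_n'$,
$$
P_F\big(p_n'\le e^{-n(D+2\eta)},\ Z_n\le e^{n(D+\eta)}\big)\le e^{-n\eta}.
$$
Apply the Borel–Cantelli lemma and the strong law for $\log Z_n$, and then let $\eta\downarrow0$ and $D\downarrow I(F)$. The bound applies in particular to $p_n$. ∎

### Proof of Theorem 3

In both schemes the log-likelihood of a candidate $y$ has the form
$$
\Psi(y)=\sum_{j,i}\psi_{ji}(\Delta y_{ji}).
$$
Here $\Delta y_{ji}\ge0$ is the jump of $y_j$ at the $i$th uncensored point of the pooled sample. Let $d_{ji}$ and $Y_{ji}$ be the numbers of events and of individuals at risk in sample $j$ at that point. Then
$$
\psi_{ji}(u)=d_{ji}\log u
\qquad\text{or}\qquad
\psi_{ji}(u)=d_{ji}\log(1-e^{-u})-(Y_{ji}-d_{ji})u,
$$
for complete and censored data respectively. Each $\psi_{ji}$ is concave. Candidates start at $0$, and for complete data they end at $1$.

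Let $\mathcal O_\gamma$ be the set of candidates satisfying $y_a+\gamma r_a\le y_b+\gamma r_b$ for all $(a,b)\in E$. The following lemma uses the lattice argument of Topkis [17]. It plays the role that Marshall's lemma [14] plays for concave majorants.

**Lemma 2.** *For each $\gamma\ge0$, some maximizer $\tilde x$ of $\Psi$ on $\mathcal O_\gamma$ satisfies $\|\tilde x-\hat x\|\le(k-1)\gamma$.*

*Proof.* The increments of $y\wedge y'$ and $y\vee y'$ lie between those of $y$ and $y'$, and have the same sum. By concavity,
$$
\Psi(y\wedge y')+\Psi(y\vee y')\ge\Psi(y)+\Psi(y').\tag{9}
$$
Moreover, $\Psi$ is unchanged when constants are added to the components of its argument.

Let $y$ maximize $\Psi$ on $\mathcal O_\gamma$, and put $s_j=\gamma r_j\ge0$. Then
$$
\hat x\wedge(y+s)\in\mathcal O_0,\qquad y':=(\hat x-s)\vee y\in\mathcal O_\gamma,
$$
and both have the required end values. Apply (9) to $\hat x$ and $y+s$. Since $\hat x$ is optimal on $\mathcal O_0$, we get $\Psi(y')\ge\Psi(y)$. So $y'$ is also a maximizer.

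Now put $s_j'=s_j-(k-1)\gamma\le0$. Then
$$
\hat x\vee(y'+s')\in\mathcal O_0,\qquad \tilde x:=(\hat x-s')\wedge y'\in\mathcal O_\gamma .
$$
The same argument shows that $\tilde x$ is a maximizer. It satisfies $\hat x-s\le\tilde x\le\hat x-s'$. ∎

Take $\gamma=2\|x^0-x\|$. Since $x$ is ordered, $x^0\in\mathcal O_\gamma$. As $x^0$ is the unique unrestricted maximizer, Lemma 2 gives $\|\hat x-x^0\|\le2(k-1)\|x^0-x\|$. The triangle inequality completes the proof. ∎

### Proof of Theorem 4

For complete data, put $\kappa_{nj}=x_j^0$. For censored data, put $\kappa_{nj}(t)=\sum n_j/Y_{ji}^2$, summed over the events of sample $j$ up to time $t$.

By Skorokhod's representation we may assume that, almost surely and uniformly,
$$
\sqrt n(x^0-x)\to\mathbb G,\qquad\kappa_{nj}\to\kappa_j .
$$
Under censoring we may also assume that all $Y_{ji}/n$ are eventually bounded away from zero. Fix such a sample path and a number $\gamma>0$.

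*Step 1: the limit problem.* Choose $C^1$ functions $\varphi_j\in\mathcal H_j$ with $|\varphi_j\circ\kappa_j+\mathbb G_j|<\gamma/2$. They satisfy (2) strictly. The feasible set is therefore nonempty, closed and convex in the Hilbert norm $J^{1/2}$, and there is a unique minimizer $\varphi^\gamma$.

Mix $\varphi^\gamma$ with the strictly feasible point and smooth the result. This shows that $\varphi^\gamma$ is a limit, in this norm, of strictly feasible $C^1$ functions.

*Step 2: the likelihood deficit.* For a candidate $y$, put $D(y)=2\{\Psi(x^0)-\Psi(y)\}$. At an event of sample $j$, write
$$
\Delta y_{ji}=\Delta x_{ji}^0+u_{ji}/m_{ji},
$$
where $m_{ji}=n_j$ for complete data and $m_{ji}=Y_{ji}$ for censored data. Let $\mu$ be the sum, over $j$, of all other jumps of $y_j$. Then
$$
D(y)=2\sum_{j,i}\chi_{ji}(u_{ji})+D_0,\qquad D_0\ge cn\mu,\tag{10}
$$
with $D_0=0$ when $\mu=0$. Under censoring the constant $c$ also depends on the $R_j(\tau)$.

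For complete data, $\chi_{ji}(u)=u-\log(1+u)$; this uses the fact that the masses sum to one. For censored data,
$$
\chi_{ji}(u)=\psi_{ji}(\Delta x_{ji}^0)-\psi_{ji}(\Delta x_{ji}^0+u/Y_{ji}).
$$
In both cases $\chi_{ji}$ is convex and $\chi_{ji}(0)=\chi_{ji}'(0)=0$. Also $\chi_{ji}''(u)\to1$ uniformly in $j,i$ as $u\to0$ and $n\to\infty$. In particular, $\chi_{ji}(u)\ge c\min(u^2,|u|)$.

Let $\varphi_{nj}$ be the piecewise linear function that starts at $0$ and increases by $\sqrt n\,u_{ji}/m_{ji}$ across the corresponding jump interval of $\kappa_{nj}$. Extend it as a constant beyond the last such interval. Direct calculation gives
$$
J(\varphi_n)=\sum_{j,i}u_{ji}^2,\qquad
\big\|\sqrt n(y-x^0)-\varphi_n\circ\kappa_n\big\|\le\sqrt n\,\mu.\tag{11}
$$

*Step 3: upper bound.* Let $\varphi$ be $C^1$ and strictly feasible in (2), extended smoothly beyond its domain if necessary. Put
$$
y_j=x_j^0+n^{-1/2}\varphi_j\circ\kappa_{nj}.
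$$
This is a candidate for large $n$, with $\mu=0$ and $u_{ji}=O(n^{-1/2})$. By (10), $D(y)\to J(\varphi)$.

We check that $y\in\mathcal O_{\gamma/\sqrt n}$ eventually. Near each compact contact set, this follows from strict feasibility, continuity and $x_a\le x_b$. Away from that set, $x_b-x_a$ is bounded below by a positive constant.

Together with Step 1, this shows that any maximizers $\tilde x_n$ on $\mathcal O_{\gamma/\sqrt n}$ satisfy
$$
\limsup D(\tilde x_n)\le J(\varphi^\gamma).\tag{12}
$$

*Step 4: lower bound.* Apply (10) and (11) to $y=\tilde x_n$. By (12), $\mu=O(1/n)$, the $u_{ji}$ are bounded, and $J(\varphi_n)$ is bounded. Every subsequence therefore has a further subsequence along which $\varphi_n\to\varphi$ uniformly and $\varphi_n'\to\varphi'$ weakly in $L^2$.

For complete data, $|\varphi_{nj}(1)|\le\sqrt n\,\mu\to0$. Thus $\varphi_j\in\mathcal H_j$ in both schemes. Passing to the limit in the constraints at the contact points shows that $\varphi$ satisfies (2).

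For fixed $\eta>0$, only boundedly many $u_{ji}$ exceed $\eta$ in absolute value. The corresponding intervals have total length $O(1/n)$, so setting $\varphi_n'$ to zero on them does not change its weak limit. On the remaining terms, $2\chi_{ji}(u)/u^2$ is uniformly close to $1$ when $\eta$ is small and $n$ is large. Weak lower semicontinuity of the norm, followed by $\eta\downarrow0$, gives
$$
J(\varphi)\le\liminf D(\tilde x_n).
$$
By (12) and uniqueness, $\varphi=\varphi^\gamma$. Hence $\sqrt n(\tilde x_n-x^0)\to h^\gamma$ uniformly.

*Step 5: removing the relaxation.* Choose $\tilde x_n$ as in Lemma 2, with $\gamma/\sqrt n$ in place of $\gamma$. Then
$$
\limsup_n\big\|\sqrt n(\hat x-x^0)-h^\gamma\big\|\le(k-1)\gamma
$$
for every $\gamma>0$. It follows that $\|h^\gamma-h^{\gamma'}\|\le(k-1)(\gamma+\gamma')$. So $h^\gamma$ converges uniformly, as $\gamma\downarrow0$, to a continuous function $h$ with $\|h^\gamma-h\|\le(k-1)\gamma$. The same bound gives $\sqrt n(\hat x-x^0)\to h$, and the theorem follows. ∎
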